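\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bounds on set systems with two intersection sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of an $n$-element set is called $L$-intersecting if the size of the intersection of any two distinct members lies in $L$.
Snevily conjectured in 1995 that such a family has at most $\binom{n}{|L|}$ members if every member is larger than every element of $L$.
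In this paper, we prove the conjecture for $|L|=2$, for all $n$ and all sizes of the members.
More generally, we show that for $n\geq 3$ a Sperner family with two intersection sizes has at most $\binom{n}{2}$ members. This is best possible, and it settles the case $|L|=2$ of a conjecture of Gao, Liu and Xu.
We also obtain Snevily's conjecture for every set $L$ of size $s\geq 3$ that contains $0,1,\ldots,s-3$.
\end{abstract}

\section{Introduction}
Let $L$ be a set of $s$ non-negative integers. A family $\F$ of subsets of $[n]=\{1,\ldots,n\}$ is called $L$-intersecting if $|A\cap B|\in L$ for any distinct $A,B\in\F$. It is called uniform if all its members have the same size, and a Sperner family if no member contains another.
The basic question is how large an $L$-intersecting family can be for given $n$ and $s$.

Ray-Chaudhuri and Wilson \cite{RW} proved that a uniform $L$-intersecting family has at most $\binom{n}{s}$ members.
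Without uniformity, Frankl and Wilson \cite{FW} obtained the bound $\sum_{i=0}^s\binom{n}{i}$, and Snevily \cite{Sn03} lowered it to
\begin{equation}\label{snev}
\sum_{i=0}^s\binom{n-1}{i}=\binom{n}{s}+\binom{n}{s-2}+\binom{n}{s-4}+\cdots
\end{equation}
when $0\notin L$. The examples that attain these two bounds contain small sets.
Snevily \cite{Sn95} conjectured that small sets are the only reason for the lower order terms:
\begin{quote}
If $\F$ is $L$-intersecting and $|A|>\max L$ for all $A\in\F$, then $|\F|\leq\binom{n}{s}$.
\end{quote}
Such a family is a Sperner family. Gao, Liu and Xu \cite{GLX} conjectured that the same bound holds for every $L$-intersecting Sperner family when $n\geq 2s-1$.

For $s=1$ these statements follow from the non-uniform Fisher inequality \cite{Ma}.
Snevily proved his conjecture for $L=\{0,1,\ldots,s-1\}$ in \cite{Sn95}, and the bound \eqref{snev} under its hypothesis in \cite{Sn94}. Bounds that depend on the number of sizes occurring in $\F$ are given in \cite{ABS,Sn95}.
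Gao, Liu and Xu \cite{GLX} proved \eqref{snev} for Sperner families, and the bound $\binom{n}{s}$ for Sperner families with $0\in L$ and $n\geq 3s^2$. They also proved Snevily's conjecture when $n$ is sufficiently large in terms of $s$ and of the size of the largest member.
Recently, Ge, Xu and Zhao \cite{GXZ} obtained the bound $\binom{n}{s}$ for Sperner families in which the differences $|A\setminus B|$ lie in $\{1,\ldots,s\}$.

As far as we know, both conjectures were open already for $s=2$. The earlier bounds in this case are as follows.
\[
\begin{array}{c|ccccc}
\text{hypothesis} & \text{none} & 0\notin L & \text{Sperner} & |A|>\max L & \text{uniform}\\
\hline
\text{bound} & \binom{n}{2}+n+1 & \binom{n}{2}+1 & \binom{n}{2}+1 & \binom{n}{2}+1 & \binom{n}{2}
\end{array}
\]
\begin{center}
Table 1: Upper bounds for families with two intersection sizes.
\end{center}
Thus the problem is to exclude families with exactly $\binom n2+1$ members, with no control on $L$ or on the sizes of the members.

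Musin \cite{Mu} and Musin and Nozaki \cite{MN} determined maximum few-distance sets by playing a sign condition against an integrality condition, together with Delsarte's linear programming bound.
The sign condition is the harmonic absolute bound \cite{Mu,NS}: in the expansion of the polynomial that vanishes on the distances, only the terms with positive coefficients contribute to the bound.
The integrality condition is the theorem of Larman, Rogers and Seidel \cite{LRS} and its extension by Nozaki \cite{No}.
We follow the same plan for set systems. The sign condition gives the bound $\binom n2+1$. In place of linear programming we analyze the case of equality, and attach to it a commutative algebra of dimension $n+1$. This algebra produces an odd integer $K\geq 3$ in the role of the Larman--Rogers--Seidel constant, and the sizes of the members force $K$ to divide $2$.

In the present paper, we prove both conjectures for $s=2$ (Theorems \ref{main} and \ref{sperner}). In particular, for $n\geq 3$ the maximum size of a Sperner family with at most two intersection sizes is $\binom n2$.
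For $s\geq 3$ we prove Snevily's conjecture when $L$ contains $0,1,\ldots,s-3$ (Theorem \ref{higher}). We do not settle the general case $s\geq 3$.

\section{Families with two intersection sizes}

\subsection{Basic definitions}
Throughout this section $L=\{l_1,l_2\}$, where $0\leq l_1<l_2$ are integers. We put
\[
\sigma=l_1+l_2-1,\qquad \tau=l_1l_2,
\]
so that
\[
P(t):=(t-l_1)(t-l_2)=2\binom{t}{2}-\sigma t+\tau .
\]
Let $\cS$ be the set of subsets of $[n]$ of size at most $2$. For $S\in\cS$, let $c_S$ be $\tau$, $-\sigma$ or $2$ according as $|S|=0$, $1$ or $2$. We equip $\R^{\cS}$ with the symmetric bilinear form
\[
[u,v]=\sum_{S\in\cS}c_Su_Sv_S .
\]
For $A\subset[n]$, let $v_A\in\R^{\cS}$ have the entry $1$ at $S$ if $S\subset A$, and $0$ otherwise. Then
\begin{equation}\label{gram}
[v_A,v_B]=P(|A\cap B|).
\end{equation}
We write $x^S=\prod_{i\in S}x_i$, and we evaluate a polynomial at a set by evaluating it at the characteristic vector. The standard inner product of $\R^n$ is denoted by $\ip{\cdot}{\cdot}$.

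\subsection{Harmonic absolute bound}
The next theorem is the version for set systems of the bound in \cite{Mu,NS}; see also \cite{PP} for the use of inertia. Its first part is the case $s=2$ of \eqref{snev}.

\begin{theorem}\label{abs}
Let $\F$ be an $L$-intersecting family with $|A|>l_2$ for all $A\in\F$.
\begin{enumerate}
\item We have $|\F|\leq\binom n2+1$. If $l_1=0$ or $\F$ is uniform, then $|\F|\leq\binom n2$.
\item Let $l_1\geq 1$. Suppose that there is a $j$-dimensional space of polynomials $\sum_{S\in\cS}g_Sx^S$ that vanish on $\F$, and that $\sum_S g_S^2/c_S$ is positive definite on this space. Then $|\F|\leq\binom n2+1-j$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{gram}, the vectors $v_A$ $(A\in\F)$ are mutually orthogonal, and $[v_A,v_A]>0$. They span a positive definite subspace of dimension $|\F|$. The dimension of such a subspace is at most the number of positive $c_S$, which is $\binom n2+1$ if $l_1\geq1$ and $\binom n2$ if $l_1=0$.
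If all members have size $k$, then $k\geq 2$, and the entries of $v_A$ at sets of size $0$ and $1$ are fixed linear combinations of the entries at sets of size $2$. Hence the span has dimension at most $\binom n2$.

In (2), the vector $(g_S/c_S)_S$ is orthogonal to every $v_A$, and its square is $\sum_S g_S^2/c_S$. So there is a positive definite subspace of dimension $|\F|+j$.
\end{proof}

\subsection{The case of equality}
We call $\F$ \emph{critical} if $n\geq3$, $l_1\geq 1$, $\F$ is $L$-intersecting, $|A|>l_2$ for all $A\in\F$, and $|\F|=\binom n2+1$. In the rest of this section, $\F$ is a critical family. Note that $\sigma>0$ and $\tau>0$.

The form $[\cdot,\cdot]$ is non-degenerate of signature $(\binom n2+1,n)$. Therefore the orthogonal complement of the vectors $v_A$ $(A\in \F)$ is negative definite of dimension $n$. Choose a basis $z_1,\ldots,z_n$ of it with $[z_a,z_b]=-\delta_{ab}$, and put
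\[
q_S=\big((z_1)_S,\ldots,(z_n)_S\big)\in\R^n\qquad(S\in\cS).
\]
We abbreviate $q_i=q_{\{i\}}$ and $q_{ij}=q_{\{i,j\}}$; in particular $q_{ii}=q_i$. For $U\subset[n]$, let
\[
\lambda(U)=\sum_{A\in\F,\ U\subset A}\frac1{P(|A|)} .
\]

\begin{lemma}\label{ident}
For $A\in\F$, $\xi\in\R^n$ and $S,S'\in\cS$, we have
\begin{align}
\sum_{S\in\cS,\ S\subset A}c_Sq_S&=0,\label{van}\\
\sum_{S\in\cS}c_S\ip{q_S}{\xi}\,q_S&=-\xi,\label{proj}\\
\ip{q_S}{q_{S'}}&=\lambda(S\cup S')-\delta_{SS'}/c_S.\label{hankel}
\end{align}
\end{lemma}

\begin{proof}
The first two identities restate $[v_A,z_a]=0$ and $[z_a,z_b]=-\delta_{ab}$.
Let $M$ be the square matrix whose columns are the vectors $v_A/\sqrt{P(|A|)}$ and $z_a$, and let $C=\operatorname{diag}(c_S)$. Then $D=M^TCM$ is diagonal, with entries $1$ for the members of $\F$ and $-1$ for the $z_a$. Hence $C^{-1}=MDM^T$, which is \eqref{hankel}.
\end{proof}

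By \eqref{hankel}, the Gram matrix of $q_1,\ldots,q_n$ is the sum of $I/\sigma$ and the positive semidefinite matrix $(\lambda(\{i,j\}))_{i,j}$. So these vectors form a basis of $\R^n$. Let $r_1,\ldots,r_n$ be the dual basis, and define linear maps $T_i$ of $\R^n$ by
\[
T_iq_j=q_{ij}\qquad(j=1,\ldots,n).
\]

\begin{lemma}\label{ops}
The maps $T_i$ are symmetric, and there are real numbers $\theta_1,\ldots,\theta_n$ such that for all $i,j$
\begin{align}
T_iq_\emptyset&=q_i-r_i/\sigma,\label{empty}\\
T_iT_j-\tfrac12r_ir_j^T&=T_jT_i-\tfrac12r_jr_i^T,\label{gauss}\\
T_ir_j+\theta_jr_i&=T_jr_i+\theta_ir_j.\label{codazzi}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{hankel}, $\ip{q_{ij}}{q_k}$ equals $\lambda(\{i,j,k\})$, with $1/\sigma$ added when $i=j=k$. This is symmetric in $i,j,k$, so $T_i$ is symmetric. Next,
\[
\ip{T_iq_\emptyset}{q_j}=\ip{q_\emptyset}{q_{ij}}=\lambda(\{i,j\})=\ip{q_i}{q_j}-\delta_{ij}/\sigma,
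\]
which gives \eqref{empty}. For $i\ne j$, we have $\{j,k\}=\{i,l\}$ only if $k=i$ and $l=j$. Therefore
\[
\ip{T_iT_jq_k}{q_l}=\ip{q_{jk}}{q_{il}}=\lambda(\{i,j,k,l\})-\tfrac12\delta_{ki}\delta_{lj}.
\]
Since $\ip{r_ir_j^Tq_k}{q_l}=\delta_{kj}\delta_{li}$, the $(k,l)$ entry of the left side of \eqref{gauss} is symmetric in $i$ and $j$. This proves \eqref{gauss}.

Write $a\odot b=ab^T+ba^T$. For a symmetric matrix $T$, the commutator of $T$ with $ab^T-ba^T$ is $(Ta)\odot b-(Tb)\odot a$. Put $u_{ij}=T_ir_j-T_jr_i$. By \eqref{gauss}, the Jacobi identity for $T_i,T_j,T_k$ with distinct $i,j,k$ becomes
\begin{equation}\label{jacobi}
u_{ij}\odot r_k+u_{jk}\odot r_i+u_{ki}\odot r_j=0 .
\end{equation}
Hence $\ip{u_{ij}}{\xi}\ip{r_k}{\xi}=0$ for all $\xi$ orthogonal to $r_i$ and $r_j$. The second factor does not vanish identically on this subspace, so the first one does. Thus $u_{ij}$ lies in the span of $r_i$ and $r_j$; here we use $n\geq3$. As $u_{ji}=-u_{ij}$, we can write $u_{ij}=\alpha_{ij}r_j-\alpha_{ji}r_i$. The coefficient of $r_j\odot r_k$ in \eqref{jacobi} is $\alpha_{ij}-\alpha_{ik}$. So $\alpha_{ij}$ is a number $\theta_i$ that does not depend on $j$, and \eqref{codazzi} follows.
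\end{proof}

\begin{remark}
Identity \eqref{hankel} comes from inverting a Gram identity, as in Ryser's study \cite{Ry} of equality in Fisher's inequality.
Equations \eqref{gauss} and \eqref{codazzi} have the shape of the Gauss and Codazzi equations. The next step, which makes the $T_i$ commute by adding one dimension, was suggested by the work of Cartan \cite{Ca} and Moore \cite{Mo} on submanifolds of constant curvature, and by commuting extensions in the theory of cubature \cite{DST}. No result of these papers is needed below.
\end{remark}

\subsection{A commutative algebra}

\begin{theorem}\label{alg}
There are a commutative real algebra $\A$ with basis $1,y_1,\ldots,y_n$, an invertible element $E\in\A$ and a linear functional $\varphi$ on $\A$ with the following properties, where $Y=y_1+\cdots+y_n$.
\begin{enumerate}
\item $y_i^2-y_i=E$ for all $i$, and $E=\sum_k\theta_ky_k-\sigma/2$.
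\item $\varphi(1)=1$, $\varphi(y_i)=0$ and $\varphi(y_iy_j)=-\frac\sigma2\delta_{ij}$.
\item For every $A\in\F$,
\[
\sum_{i,j\in A,\ i\ne j}y_iy_j-\sigma\sum_{i\in A}y_i+\tau\Big(1+\frac{2E}\sigma\Big)=0 .
\]
\item Let $W=Y+(n-2)E-\sigma/2-1$. There is $W'\in\A$ such that $Wy_i=E+\theta_iW'$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define linear maps $y_i$ of the space $\R^n\oplus\R e$ by
\[
y_i\xi=T_i\xi+\ip{r_i}{\xi}e\quad(\xi\in\R^n),\qquad y_ie=\theta_ie-\tfrac12r_i .
\]
Then
\begin{align*}
y_iy_j\xi&=\big(T_iT_j-\tfrac12r_ir_j^T\big)\xi+\ip{T_jr_i+\theta_ir_j}{\xi}e,\\
y_iy_je&=-\tfrac12(T_ir_j+\theta_jr_i)+\big(\theta_i\theta_j-\tfrac12\ip{r_i}{r_j}\big)e .
\end{align*}
By \eqref{gauss} and \eqref{codazzi}, the $y_i$ commute. Let $\A$ be the algebra with unit that they generate.
The vectors $e,y_1e,\ldots,y_ne$ form a basis of $\R^n\oplus\R e$, so the map $f\mapsto fe$ from $\A$ to this space is surjective. It is injective, because $fe=0$ implies $f(ge)=g(fe)=0$ for all $g\in\A$.
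We identify the two spaces by this map. Then $e=1$, the elements $1,y_1,\ldots,y_n$ form a basis of $\A$, and
\[
r_i=2(\theta_i-y_i),\qquad y_iq_j=q_{ij}+\delta_{ij}.
\]

Put $h=q_\emptyset-2/\sigma$. By \eqref{empty}, we have $y_ih=q_i+\beta_i$ with $\beta_i=\ip{r_i}{q_\emptyset}-2\theta_i/\sigma$. For $i\ne j$ this gives $y_jy_ih=q_{ij}+\beta_iy_j$. Hence $\beta_iy_j=\beta_jy_i$, and all $\beta_i$ are zero. Consequently $q_i=y_ih$, $q_{ij}=y_iy_jh$ for $i\neq j$, and $y_i^2h=y_ih+1$.
So $h$ is invertible, and $E:=h^{-1}$ equals $y_i^2-y_i$ for every $i$. We record that
\begin{equation}\label{Eq}
Eq_\emptyset=1+\frac{2E}\sigma,\quad Eq_i=y_i,\quad Eq_{ij}=y_iy_j\ \ (i\neq j),\quad \ip{r_i}{q_\emptyset}=\frac{2\theta_i}{\sigma}.
\end{equation}
Multiplying \eqref{van} by $E$, we obtain (3).

Let $\varphi(f)$ be $-\sigma/2$ times the coefficient of $e$ in $fh\in\R^n\oplus\R e$. The expressions for $h$, $y_ih$ and $y_iy_jh$ give (2). Moreover $\varphi(E)=-\sigma/2$ and $\varphi(Ey_i)=-\sigma\theta_i/2$. It follows from (2), by checking on the basis, that
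\begin{equation}\label{expand}
f=\varphi(f)-\frac2\sigma\sum_k\varphi(fy_k)\,y_k\qquad(f\in\A).
\end{equation}
Taking $f=E$ completes the proof of (1).

Put $C_{ijk}=-\frac2\sigma\varphi(y_iy_jy_k)$, which is symmetric in $i,j,k$. From \eqref{expand} and $y_j^2=y_j+E$ we get
\begin{equation}\label{struct}
y_iy_j=\sum_kC_{ijk}y_k-\frac\sigma2\delta_{ij},\qquad C_{jji}=\delta_{ij}+\theta_i .
\end{equation}
For $j\ne l$, multiplication by $h$ gives $q_{jl}=\sum_kC_{jlk}q_k$, that is, $\ip{r_i}{q_{jl}}=C_{jli}$.
We now take $\xi=r_i$ in \eqref{proj} and multiply by $E$. By \eqref{Eq},
\begin{equation}\label{star}
\sum_{j\ne l}C_{jli}\,y_jy_l-\sigma y_i+\frac{2\tau\theta_i}{\sigma}\Big(1+\frac{2E}{\sigma}\Big)=2(y_i-\theta_i)E,
\end{equation}
where the sum is over ordered pairs. By \eqref{struct} and $\sum_ly_l^2=Y+nE$,
\begin{align*}
\sum_{j,l}C_{jli}\,y_jy_l&=\sum_ly_l\Big(y_ly_i+\frac\sigma2\delta_{li}\Big)=\Big(Y+nE+\frac\sigma2\Big)y_i,\\
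\sum_jC_{jji}\,y_j^2&=y_i+E+\theta_i(Y+nE).
\end{align*}
The sum in \eqref{star} is the difference of these two expressions. Substituting it, we obtain (4) with
\[
W'=Y+(n-2)E-\frac{2\tau}\sigma\Big(1+\frac{2E}\sigma\Big). \qedhere
\]
\end{proof}

Property (4) shows that the algebra treats all points of $[n]$ alike.

\begin{lemma}\label{split}
There are non-zero real numbers $\mu,u,\eta$ with the following properties.
\begin{enumerate}
\item $(Y-\mu)y_i=u(Y-\mu)$ for all $i$, and $u\mu=\sigma/2$.
\item The ideal $\J=\{f\in\A\mid (Y-\mu)f=0\}$ has dimension $n$, and $Ef=\eta f$ for all $f\in\J$.
\item We have
\begin{equation}\label{AB}
\mu+n\eta=\frac\sigma2+1+2\eta,\qquad \mu^2=\frac{n\sigma}2+1+2\eta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\theta_i\ne\theta_j$ for some $i,j$. By Theorem \ref{alg}\,(4), the ideal $W\A$ contains $W'$, and hence also $E$. So $W$ is invertible. Then $Wy_1,\ldots,Wy_n$ are linearly independent and lie in the span of $E$ and $W'$, which contradicts $n\geq3$.
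Therefore all $\theta_i$ have a common value $\theta$, and
\[
E=\theta Y-\frac\sigma2,\qquad W=\big(1+(n-2)\theta\big)Y-\frac{(n-1)\sigma}2-1,\qquad W(y_i-y_j)=0 .
\]
In particular $W$ is not a non-zero constant. So $1+(n-2)\theta\neq0$, and $W$ is a non-zero multiple of $Y-\mu$ for a real number $\mu$.

By \eqref{struct},
\[
(Y-\mu)y_i=\sum_kM_{ik}y_k-\frac\sigma2,\qquad M_{ik}=\sum_jC_{ijk}-\mu\delta_{ik}.
\]
The matrix $(M_{ik})$ is symmetric. Its rows are all equal, because $(Y-\mu)(y_i-y_j)=0$. Hence all its entries have one value $u$, and the diagonal gives
\begin{equation}\label{u}
u=1+n\theta-\mu .
\end{equation}
We multiply $(Y-\mu)y_1=uY-\sigma/2$ by $y_1-y_2$ and find $0=(u\mu-\sigma/2)(y_1-y_2)$. So $u\mu=\sigma/2\neq 0$, and (1) follows.

By (1), multiplication by $Y-\mu$ has rank one, so $\dim\J=n$. On $\J$ the element $E$ acts as the scalar $\eta=\theta\mu-\sigma/2$, and $\eta\ne0$ since $E$ is invertible. This proves (2).

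The element $W=Y+(n-2)E-\sigma/2-1$ annihilates $\J$, which gives the first equation of \eqref{AB}. Multiplying \eqref{u} by $\mu$, we get $\sigma/2=\mu+n(\eta+\sigma/2)-\mu^2$. Together with the first equation, this gives the second.
\end{proof}

\subsection{LRS type theorem}
The number $K=1/(1+4\eta)$ turns out to be an integer, because it counts coordinates.

\begin{theorem}\label{LRS}
Let $\F$ be a critical family. There are an odd integer $K\geq3$ and a real number $\mu$ such that
\begin{equation}\label{K}
(2\mu)^2=2n\sigma+2+\frac2K,
\end{equation}
and $|A|+|B|=2\mu+1$ for any two members $A,B\in\F$ of different sizes.
\end{theorem}

\begin{proof}
Take $\mu,u,\eta$ and $\J$ from Lemma \ref{split}. Let $A\in\F$ have size $k$. We multiply the relation in Theorem \ref{alg}\,(3) by $Y-\mu\ne0$, on which each $y_i$ acts as $u$ and $E$ acts as $u^2-u$. This gives
\[
u^2k(k-1)-\sigma uk+\tau\Big(1+\frac{2(u^2-u)}\sigma\Big)=0 .
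\]
This is a quadratic equation in $k$ that does not depend on $A$. The sum of its roots is $1+\sigma/u=1+2\mu$, which proves the last assertion.

On $\J$ we have $(y_i-\frac12)^2=\eta+\frac14$. Suppose that $\eta=-1/4$. Then $Y-n/2$ is a sum of commuting nilpotent maps on $\J$, so $\mu=n/2$. The first equation of \eqref{AB} gives $\sigma=(n-2)/2$, and then the second gives $n=1$. Hence $1+4\eta\neq0$.

The polynomial $t^2-t-\eta$ therefore has distinct roots, and the commuting maps $y_i$ are simultaneously diagonalizable on $\J\otimes\mathbb C$. We extend $\varphi$ linearly to $\A\otimes\mathbb C$. Choose linearly independent $f,g\in\J\otimes\mathbb C$ with $y_if=a_if$ and $y_ig=b_ig$ for all $i$. By \eqref{expand},
\[
f=\varphi(f)\Big(1-\frac2\sigma\sum_ka_ky_k\Big),\qquad g=\varphi(g)\Big(1-\frac2\sigma\sum_kb_ky_k\Big).
\]
So $\varphi(f)\varphi(g)\ne0$, and $a_i\ne b_i$ for some $i$. As $(a_i-b_i)fg=0$, we have $fg=0$. By Theorem \ref{alg}\,(2),
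\[
0=\varphi(fg)=\varphi(f)\varphi(g)\Big(1-\frac2\sigma\sum_ka_kb_k\Big),
\]
and hence $\sum_ka_kb_k=\sigma/2$.

All $a_k$ and $b_k$ are roots of $t^2-t-\eta$, and $\sum_ka_k=\sum_kb_k=\mu$. Therefore $\sum_ka_k^2=\sum_kb_k^2=\mu+n\eta$, and by \eqref{AB}
\[
\sum_k(a_k-b_k)^2=2(\mu+n\eta)-\sigma=2+4\eta .
\]
Let $d\geq1$ be the number of $k$ with $a_k\ne b_k$. For these $k$ we have $a_k-b_k=\pm\sqrt{1+4\eta}$. The differences add up to zero, so $d$ is even. Moreover $d(1+4\eta)=2+4\eta$, that is,
\[
(d-1)(1+4\eta)=1 .
\]
Since $\eta\ne0$, we have $d\neq2$. Thus $K=d-1$ is an odd integer and $K\geq3$. Substituting $1+4\eta=1/K$ in the second equation of \eqref{AB} gives \eqref{K}.
\end{proof}

\section{Bounds on families with few intersection sizes}

\subsection{Families of large sets}
The following is Snevily's conjecture for $s=2$.

\begin{theorem}\label{main}
Let $L$ be a set of two non-negative integers, and let $\F$ be an $L$-intersecting family of subsets of $[n]$ with $|A|>\max L$ for all $A\in\F$. Then $|\F|\leq\binom n2$.
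\end{theorem}

\begin{proof}
Every member has at least two elements, so the statement is trivial for $n\leq2$. Let $n\geq3$, and suppose that $|\F|>\binom n2$. By Theorem \ref{abs}, the family $\F$ is critical and not uniform. Hence the number $2\mu$ in Theorem \ref{LRS} is an integer. Since $\sigma$ is an integer, \eqref{K} shows that $2/K$ is an integer. This contradicts $K\geq3$.
\end{proof}

\begin{remark}
The bound is attained for every $n\geq 2$ by the family of all $2$-element sets, with $L=\{0,1\}$. For $n=23$ it is also attained by the $253$ blocks of the Steiner system $S(4,7,23)$, with $L=\{1,3\}$.
\end{remark}

\subsection{Sperner families}
We now allow members of size at most $\max L$. The following is the conjecture of Gao, Liu and Xu for $s=2$.

\begin{theorem}\label{sperner}
Let $n\geq3$, let $L$ be a set of two non-negative integers, and let $\F$ be an $L$-intersecting Sperner family of subsets of $[n]$. Then $|\F|\leq\binom n2$.
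\end{theorem}

\begin{proof}
Sperner's theorem \cite{Sp} states that $|\F|\leq\binom n{\lfloor n/2\rfloor}$, and this equals $\binom n2$ for $n=3,4,5$. So we may assume that $n\geq6$ and $|\F|\geq2$. We use the notation of Subsection 2.1.

Every member has more than $l_1$ elements, since its intersection with another member is a proper subset of it. Call a member small if its size is at most $l_2$. A small member meets every other member in exactly $l_1$ points. Let $m$ be the number of small members, and let $\F'$ consist of the other members. By Theorem \ref{main} we may assume that $m\geq1$.

\emph{Case 1: $l_1=0$.} The small members are non-empty and disjoint from all other members. So $m\leq n$, and $\F'$ is a family on at most $n-m$ points. By Theorem \ref{abs}, $|\F|\leq m+\binom{n-m}2$. This function of $m$ is convex, and it is at most $\binom n2$ at $m=0$ and at $m=n$.

\emph{Case 2: $l_1\geq1$ and $m=1$.} Let $A$ be the small member. Choose three points that all lie in $A$ or all lie outside $A$. Let $\alpha\in\R^n$ be supported on these points, with $\sum_i\alpha_i=0$. The polynomial
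\[
\Big(\sum_{a\in A}x_a-l_1\Big)\sum_i\alpha_ix_i
\]
vanishes on $\F'$. Replace $x_i^2$ by $x_i$, and write the result as $\sum_Sg_Sx^S$. If the three points lie outside $A$, then
\[
\sum_S\frac{g_S^2}{c_S}=\Big(\frac{|A|}2-\frac{l_1^2}\sigma\Big)\ip\alpha\alpha .
\]
If they lie in $A$, then $g_{\{i,j\}}=\alpha_i+\alpha_j$ for distinct $i,j\in A$, $g_{\{i\}}=(1-l_1)\alpha_i$, and the other coefficients are zero. Hence
\[
\sum_S\frac{g_S^2}{c_S}=\Big(\frac{|A|-2}2-\frac{(l_1-1)^2}\sigma\Big)\ip\alpha\alpha .
\]
We have $\sigma\geq2l_1$ and $|A|\geq l_1+1$, and in the second situation also $|A|\geq3$. So the factor in parentheses is positive in both situations. The vectors $\alpha$ form a space of dimension $2$, and Theorem \ref{abs}\,(2) gives $|\F'|\leq\binom n2-1$.

\emph{Case 3: $l_1\geq1$ and $m\geq2$.} The characteristic vectors of the small members have the Gram matrix $l_1J+D$, where $J$ is the all-ones matrix and $D$ is a positive diagonal matrix. So they span a subspace $U$ of dimension $m$, and $m\leq n$.
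The characteristic vector of $B\in\F'$ has inner product $l_1$ with each of them. Hence its orthogonal projection $x_0$ to $U$ does not depend on $B$. With $t=\operatorname{tr}D^{-1}$, we have
\[
\ip{x_0}{x_0}=l_1^2\,\mathbf 1^T(l_1J+D)^{-1}\mathbf 1=\frac{l_1^2t}{1+l_1t}<l_1 .
\]
Let $x_B$ be the component of the characteristic vector of $B$ in $U^\perp$, and put $l_i'=l_i-\ip{x_0}{x_0}>0$. For $B,B'\in\F'$,
\[
\ip{x_B}{x_{B'}}^2+l_1'l_2'=P(|B\cap B'|)+(l_1'+l_2')\ip{x_B}{x_{B'}} .
\]
The matrix on the right is positive definite, and the matrix on the left has rank at most $\binom{n-m+1}2+1$. Therefore $|\F|\leq m+\binom{n-m+1}2+1$. This function of $m$ is convex. Its values at $m=2$ and $m=n$ are $\binom{n-1}2+3$ and $n+1$, and both are at most $\binom n2$.
\end{proof}

\begin{corollary}
Let $n\geq 3$. Every family with two intersection sizes that attains the bound $\binom n2+1$ of \eqref{snev} has two members one of which contains the other.
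\end{corollary}

\begin{remark}
Such families exist. The sets that consist of the point $1$ and at most two further points form a $\{1,2\}$-intersecting family of size $\binom n2+1$. So the hypothesis of Theorem \ref{sperner} cannot be dropped, even when $0\notin L$.
\end{remark}

\subsection{Three or more intersection sizes}
A double counting argument, of the kind used in \cite{GLX}, carries Theorem \ref{main} over to larger $s$.

\begin{theorem}\label{higher}
Let $s\geq3$, and let $L$ be a set of $s$ non-negative integers that contains $0,1,\ldots,s-3$. If $\F$ is an $L$-intersecting family of subsets of $[n]$ with $|A|>\max L$ for all $A\in\F$, then $|\F|\leq\binom ns$.
\end{theorem}

\begin{proof}
Every member has at least $s$ elements, so we may assume that $n\geq s$. Let $l<l'$ be the two largest elements of $L$. For $S\subset[n]$ with $|S|=s-2$, consider the family
\[
\{A\setminus S\mid S\subset A\in\F\}
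\]
on $n-s+2$ points. It is $\{l-s+2,\,l'-s+2\}$-intersecting, and its members have more than $l'-s+2$ elements. By Theorem \ref{main} it has at most $\binom{n-s+2}2$ members. Counting the pairs $(S,A)$ with $S\subset A\in\F$, we obtain
\[
\binom s2|\F|\leq\binom n{s-2}\binom{n-s+2}2=\binom s2\binom ns. \qedhere
\]
\end{proof}

\begin{remark}
For general $L$ with $s\geq3$, the bound \eqref{snev} exceeds $\binom ns$ by at least $n$. A counterexample to Snevily's conjecture would then not have to attain \eqref{snev}, and the orthogonal complement used in Lemma \ref{ident} could be indefinite. Our method does not cover this case.
\end{remark}

\end{document}
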